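\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Csp}[1]{\mathbb{C}\mathsf{sp}(#1)}
\newcommand{\SCsp}[2]{{}_{#1}\mathbb{C}\mathsf{sp}(#2)}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\id}{id}

\title{Cocartesian Equipments of Structured Cospans\\ from a Single Universal Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

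\begin{abstract}
  Structured cospans model open systems that can be glued along interfaces or
  placed side by side. Patterson proved that they form a cocartesian equipment
  whenever interfaces have finite coproducts, systems have finite colimits, and
  the functor from interfaces to systems preserves finite coproducts. We give a
  simpler proof under the same hypotheses. One universal property is checked for
  sums of paths of structured cospans. For paths of length one it says that
  coproducts exist, and for lengths zero and two it says that identities and
  composition preserve them. The proof uses no comparison maps, no theorem on
  interchange of colimits, and no prior result about coproducts of ordinary
  cospans. Paths also give a direct proof of Patterson's theorem on maps between
  these double categories.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An open system is a system together with the interfaces through which it can be
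connected to others. If $\A$ is a category of interfaces, $\X$ is a category of
systems, and a functor $L\colon \A \to \X$ regards each interface as a system,
then an open system can be modeled by a \emph{structured cospan}
$La \to x \leftarrow Lb$ \cite{fiadeiro2007,baez2020}. Pushouts connect such
systems in series and coproducts place them in parallel. Open graphs, circuits,
and Petri nets all fit this pattern; Baez \cite{baez2025} surveys the subject.

The compatibility of the two operations was first expressed by building a
symmetric monoidal double category \cite{baez2020,courser2020}. Patterson
\cite[Theorem 2.3]{patterson2023} then found the stronger statement behind that
construction: the double category is a \emph{cocartesian equipment}. The
monoidal structure and all its coherence laws follow formally. His theorem is the
subject of this paper.

To fix terminology, a \define{double category} $\D$ has a category $\D_0$ of
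\define{objects} and \define{arrows}, a category $\D_1$ of \define{proarrows} and
\define{cells}, and functors
\[
  \src, \tgt\colon \D_1 \to \D_0, \qquad
  \id\colon \D_0 \to \D_1, \qquad
  \odot\colon \D_2 \coloneqq \D_1 \times_{\D_0} \D_1 \to \D_1 .
\]
The external composition $\odot$, written in diagrammatic order, is associative
and unital up to coherent invertible cells. These cells are \define{globular},
meaning that their source and target arrows are identities \cite{grandis2019}.
The double category is cocartesian when $\D_0$ and $\D_1$ have finite coproducts
and the four displayed functors preserve them.

This definition suggests a proof in stages: construct coproducts in $\D_1$, then
show that $\id$ preserves them, then show that $\odot$ does. Our point is that
for structured cospans the three stages are one statement. A cell out of an
identity, out of a single proarrow, or out of a composite is in each case a list
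of maps subject to equations. When the inputs are sums, every one of these maps
and equations has a coproduct as its domain, so it can be given or checked one
summand at a time.

We turn this observation into a proof in Sections \ref{sec:paths} and
\ref{sec:cocartesian}. Section \ref{sec:maps}, which the main proof does not
need, treats the companion theorem on maps \cite[Theorem 2.4]{patterson2023}.
Standard definitions are collected in Appendix \ref{app:definitions}.

\section{Composites of Structured Cospans as Colimits}
\label{sec:structured-cospans}

Several routes to the parallel composition of structured cospans are known.
Courser checks the axioms of a symmetric monoidal double category directly
\cite[Theorem 3.2.3]{courser2020}. Baez and Courser use pseudocategories among
finitely cocomplete categories \cite{baez2020}, and Baez, Courser, and
Vasilakopoulou use a monoidal bifibration built from the comma category $L/\X$
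\cite[Theorem 3.1]{baez2022}. The last two routes ask that $\A$ have all finite
colimits and that $L$ preserve them.

The closest proof to ours, and the simplest earlier one that we know, is
Patterson's. It rests on the auxiliary theorem that the double category
$\Csp{\X}$ of ordinary cospans is a cocartesian equipment. That theorem is
sketched in \cite[Example A.3]{patterson2023} using interchange of colimits, with
details referred to Aleiferi \cite{aleiferi2018}. The proof then introduces the
comparisons $La + La' \to L(a+a')$ and $0 \to L0$ and checks compatibility with
copairing. It constructs the initial object and binary coproducts using the
invertibility of these maps. Finally, it identifies four comparison cells with
their counterparts in $\Csp{\X}$. In the proof below, the single claim
\eqref{eq:claim} replaces both the auxiliary theorem and the transfer from it.

The tool that we use is not new. Describing a cell out of a path of cospans as a
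cocone is dual to the construction by Dawson, Par\'e, and Pronk of the oplax
double category of spans \cite{dawson2010}. Such cells are the multicells of a
virtual double category \cite{cruttwell2010}; see \cite[\S 9]{blom2026} for a
recent use of the cospan case. None of that theory is assumed here. The
coproducts and restrictions that we obtain are also those of
\cite{patterson2023}. Our contribution is the uniform verification.

\subsection{Paths of Structured Cospans}
\label{sec:paths}

Let $L\colon \A \to \X$ be a functor, where $\X$ has pushouts. The double
category $\D = \SCsp{L}{\X}$ of Baez and Courser \cite[Theorem 2.3]{baez2020} has
\begin{itemize}[noitemsep]
  \item as objects and arrows, those of $\D_0 = \A$;
  \item as proarrows, the \define{structured cospans}
    $(a,\ La \xrightarrow{\ell} x \xleftarrow{r} Lb,\ b)$, with source $a$,
    target $b$, \define{apex} $x$, and \define{legs} $\ell$ and $r$;
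  \item as cells from that proarrow to
    $(a',\ La' \xrightarrow{\ell'} x' \xleftarrow{r'} Lb',\ b')$, the triples
    $(f,h,g)$ of maps $f\colon a \to a'$, $h\colon x \to x'$, $g\colon b \to b'$
    with $h \circ \ell = \ell' \circ Lf$ and $h \circ r = r' \circ Lg$.
\end{itemize}
Cells compose componentwise in $\D_1$. The proarrow $\id_a$ has apex $La$ and
identity legs, and $\id_f = (f, Lf, f)$. External composition is by pushout, and
the associativity and unit isomorphisms are the globular cells that commute with
the pushout coprojections. As in \cite{patterson2023}, the existence of this
double category is our starting point. We import no other result about it.

For $k \in \{0,1,2\}$, call an object $m$ of $\D_k$ a \define{path} of length
$k$. It consists of objects $a_0, \dots, a_k$ of $\A$ and a zigzag in $\X$,
\begin{equation} \label{eq:zigzag}
  La_0 \xrightarrow{\ \ell_1\ } x_1 \xleftarrow{\ r_1\ } La_1
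  \longrightarrow \cdots \longleftarrow La_k ,
\end{equation}
which is the single object $La_0$ when $k = 0$. Its \define{composite} is $Cm$,
where the functor $C\colon \D_k \to \D_1$ is the external identity $\id$ for
$k=0$, the identity functor for $k=1$, and $\odot$ for $k=2$.

A \define{multicell} from $m$ to a proarrow
$p = (c,\ Lc \xrightarrow{\ell} z \xleftarrow{r} Ld,\ d)$ is a list of maps
\[
  f\colon a_0 \to c, \qquad
  u_j\colon La_j \to z \ \ (0 \le j \le k), \qquad
  h_j\colon x_j \to z \ \ (1 \le j \le k), \qquad
  g\colon a_k \to d
\]
satisfying
\begin{equation} \label{eq:multicell}
  \ell \circ Lf = u_0, \qquad
  h_j \circ \ell_j = u_{j-1}, \qquad
  h_j \circ r_j = u_j, \qquad
  r \circ Lg = u_k .
\end{equation}
Morphisms of paths act on multicells by precomposition in each component.

\begin{lemma} \label{lem:multicells}
  Cells $Cm \to p$ are in bijection with multicells from $m$ to $p$, naturally in
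  $m \in \D_k$ and $p \in \D_1$.
\end{lemma}
\begin{proof}
  The apex of $Cm$ is $La_0$, $x_1$, or $x_1 +_{La_1} x_2$. In each case it is
  the colimit of \eqref{eq:zigzag}, the legs of $Cm$ are the coprojections from
  $La_0$ and $La_k$, and $C$ acts on morphisms by the induced map of colimits.
  So a map from the apex to $z$ amounts to a cocone, that is, to maps $u_j$ and
  $h_j$ obeying the two middle equations of \eqref{eq:multicell}. The two outer
  equations say that this map forms a cell with $f$ and $g$.
\end{proof}

\subsection{Restrictions and Coproducts}
\label{sec:cocartesian}

The equipment property needs no coproducts. For completeness we include the
argument of \cite[Proposition 2.2]{patterson2023}, carried out directly in $\D$.

\begin{proposition} \label{prop:equipment}
  For any functor $L\colon \A \to \X$ such that $\X$ has pushouts,
  $\SCsp{L}{\X}$ is an equipment.
\end{proposition}
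\begin{proof}
  Given $p$ as above and arrows $f\colon a \to c$ and $g\colon b \to d$, let $q$
  be the proarrow from $a$ to $b$ with legs $\ell \circ Lf$ and $r \circ Lg$. A
  triple $(f',h,g')$ is a cell into $q$ exactly when $(ff',h,gg')$ is a cell into
  $p$, because the defining equations coincide. Hence the cell
  $(f,1_z,g)\colon q \to p$ is cartesian.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.3]{patterson2023}}] \label{thm:main}
  If $\A$ has finite coproducts, $\X$ has finite colimits, and
  $L\colon \A \to \X$ preserves finite coproducts, then $\SCsp{L}{\X}$ is a
  cocartesian equipment.
\end{theorem}
\begin{proof}
  Let $(m^i)_{i \in I}$ be a finite, possibly empty, family of paths of length
  $k$. Choose coproducts $a_j = \sum_i a^i_j$ in $\A$ and $x_j = \sum_i x^i_j$ in
  $\X$, writing $\iota^i$ for all their coprojections. By hypothesis, the maps
  $L\iota^i$ make $La_j$ a coproduct of the $La^i_j$. So there is a unique choice
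  of legs making these objects into a path $m$ and the coprojections into
  morphisms of paths $\iota^i\colon m^i \to m$. We claim that
  \begin{equation} \label{eq:claim}
    \text{the cells } C\iota^i\colon Cm^i \to Cm
    \text{ form a coproduct in } \D_1 .
  \end{equation}

  By Lemma \ref{lem:multicells}, we must show that any family of multicells
  $(f^i, u^i_j, h^i_j, g^i)$ from the $m^i$ to a proarrow $p$ extends uniquely to
  a multicell from $m$ to $p$. Since $a_0$, $La_j$, $x_j$, and $a_k$ are
  coproducts, there are unique maps $f$, $u_j$, $h_j$, and $g$ extending the
  given ones. Each equation in \eqref{eq:multicell} compares two maps out of one
  of the coproducts $La_0, \dots, La_k$, and on the $i$th summand it is the same
  equation for the $i$th multicell:
  \begin{align*}
    \ell \circ Lf \circ L\iota^i
      &= \ell \circ Lf^i = u^i_0 = u_0 \circ L\iota^i, \\
    h_j \circ \ell_j \circ L\iota^i
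      &= h^i_j \circ \ell^i_j = u^i_{j-1} = u_{j-1} \circ L\iota^i,
  \end{align*}
  and symmetrically for the right legs. This proves \eqref{eq:claim}.

  For $k = 1$, the claim says that $\D_1$ has finite coproducts, and by
  construction $\src$ and $\tgt$ preserve them. Thus $m$ is the coproduct of the
  $m^i$ in $\D_k$ for each $k$, componentwise when $k=2$. For $k = 0$ and
  $k = 2$, the claim then says that $\id$ and $\odot$ preserve finite coproducts.
  So $\D$ is cocartesian, and it is an equipment by Proposition
  \ref{prop:equipment}.
\end{proof}

\subsection{Maps Induced on Paths}
\label{sec:maps}

Patterson obtains maps between structured cospan double categories by composing
three lax double functors, each built in its own lemma. With multicells the map
can be written down in one step. This is an instance of the known correspondence
between lax double functors and functors of virtual double categories
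\cite{dawson2006,cruttwell2010}, but we check the axioms directly.

\begin{theorem}[{\cite[Theorem 2.4]{patterson2023}}] \label{thm:maps}
  Let $L\colon \A \to \X$ and $L'\colon \A' \to \X'$ be functors into categories
  with pushouts. Functors $F\colon \A \to \A'$ and $G\colon \X \to \X'$, together
  with a natural transformation $\alpha\colon L'F \Rightarrow GL$, determine a
  lax double functor $\F\colon \SCsp{L}{\X} \to \SCsp{L'}{\X'}$ with $\F_0 = F$,
  \[
    \F\bigl(a,\ La \xrightarrow{\ell} x \xleftarrow{r} Lb,\ b\bigr) =
    \bigl(Fa,\ L'Fa \xrightarrow{G\ell \circ \alpha_a} Gx
      \xleftarrow{Gr \circ \alpha_b} L'Fb,\ Fb\bigr),
  \]
  and $\F(f,h,g) = (Ff,Gh,Fg)$. It is pseudo if $\alpha$ is invertible and $G$
  preserves pushouts.

  When $L$ and $L'$ both satisfy the hypotheses of Theorem \ref{thm:main}, $\F$
  is cocartesian if and only if $F$ and $G$ preserve finite coproducts. In that
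  setting, $\F$ is therefore cocartesian and pseudo if $F$ preserves finite
  coproducts, $G$ preserves finite colimits, and $\alpha$ is invertible.
\end{theorem}
\begin{proof}
  Write $\D' = \SCsp{L'}{\X'}$ and apply $\F$ to paths term by term. Send a
  multicell $(f, u_j, h_j, g)$ from $m$ to $p$ to the list
  \[
    (Ff,\ Gu_j \circ \alpha_{a_j},\ Gh_j,\ Fg).
  \]
  This is a multicell from $\F m$ to $\F p$: apply $G$ to \eqref{eq:multicell},
  precompose with $\alpha$, and use naturality of $\alpha$ in the two outer
  equations. The case $k=1$ shows that $\F$ sends cells to cells, and it does so
  functorially. By Lemma \ref{lem:multicells} we obtain maps
  $\D_1(Cm,p) \to \D'_1(C\F m, \F p)$, natural in $m$ and $p$. The images of the
  identities $1_{Cm}$ are thus globular cells $C\F m \to \F Cm$, natural in $m$.
  For $k=0$ these are the unitors, with apex maps $\alpha_a$. For $k=2$ they are
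  the laxators, whose apex maps
  \[
    Gx_1 +_{L'Fa_1} Gx_2 \longrightarrow G(x_1 +_{La_1} x_2)
  \]
  restrict on each $Gx_j$ to $G$ of the coprojection. Both kinds are invertible
  if $\alpha$ is invertible and $G$ preserves pushouts.

  The associativity axiom compares two globular cells
  $(\F m_1 \odot \F m_2) \odot \F m_3 \to \F(m_1 \odot (m_2 \odot m_3))$. Both
  restrict on each $Gx_j$ to $G$ of the coprojection of $x_j$. They agree because
  the three coprojections from the $Gx_j$ are jointly epic. Each unit axiom
  compares two globular cells from $\id_{Fa} \odot\, \F m$, or from
  $\F m \odot \id_{Fb}$, to $\F m$. Both restrict to the identity on the apex
  $Gx$ of $\F m$. They agree because the coprojection from $Gx$, being a pushout
  of an identity, is invertible.

  Now assume the hypotheses of Theorem \ref{thm:main} for $L$ and $L'$. Its proof
  allows any choice of the coproducts $a_j$ and $x_j$, and coproducts are unique
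  up to isomorphism. So a finite family of cells with common codomain is a
  coproduct exactly when its three component families are. Hence $\F$ is
  cocartesian if $F$ and $G$ preserve finite coproducts. Conversely, let $\F$ be
  cocartesian. Then $F = \F_0$ preserves finite coproducts. So does $G$, since it
  is the composite of three functors that do: the functor
  $x \mapsto (0,\ L0 \to x \leftarrow L0,\ 0)$, defined because $L0$ is initial;
  the functor $\F_1$; and the apex functor $\D'_1 \to \X'$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived the existence of coproducts of structured cospans, and their
preservation by identities and composition, from the single statement
\eqref{eq:claim}. The description of cells behind that statement also produced
the unitors and laxators of maps in one construction.

The proof of Theorem \ref{thm:main} does not depend on $I$ being finite or
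discrete. Suppose that $\X$ has pushouts and that $I$ is a small category such
that $\A$ and $\X$ have colimits of shape $I$ and $L$ preserves them. By
naturality in Lemma \ref{lem:multicells}, a cocone of cells $Cm^i \to p$ is a
family of multicells each of whose components forms a cocone. The same argument,
with colimits in place of coproducts, shows that $\D_1$ has colimits of shape $I$
and that $\src$, $\tgt$, $\id$, and $\odot$ preserve them. Letting $I$ range over
finite categories recovers the finitely cocomplete case treated by Baez and
Courser \cite{baez2020}.

We have not considered decorated cospans, the other topic of
\cite{patterson2023}. Their monoidal product need not be a coproduct, so the
present argument does not apply to them in general.

\appendix

\section{Cocartesian Equipments and Their Maps}
\label{app:definitions}

Our definitions agree with those of \cite[Appendix A]{patterson2023}, which
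follow Aleiferi \cite{aleiferi2018} and Shulman \cite{shulman2008}.

We call a double category $\D$ \define{cocartesian} when finite coproducts exist
in $\D_0$ and $\D_1$ and are preserved by $\src$, $\tgt$, $\id$, and $\odot$. In
\cite[Definition A.1]{patterson2023}, the conditions on $\id$ and $\odot$ are
spelled out as the invertibility of four canonical cells:
\begin{gather*}
  0 \to \id_0, \qquad\qquad
  \id_a + \id_{a'} \to \id_{a+a'}, \\
  0 \to 0 \odot 0, \qquad\qquad
  (m \odot n) + (m' \odot n') \to (m+m') \odot (n+n').
\end{gather*}
These are the copairings $\sum_i Cm^i \to Cm$ of the cells in \eqref{eq:claim},
for $k \in \{0,2\}$ and $|I| \in \{0,2\}$. So their invertibility is exactly what
\eqref{eq:claim} asserts in those cases.

We call $\D$ an \define{equipment} when
$\langle \src, \tgt \rangle\colon \D_1 \to \D_0 \times \D_0$ is a fibration.
Explicitly, for each proarrow $p$ from $c$ to $d$ and all arrows
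$f\colon a \to c$ and $g\colon b \to d$, there must be a cell $q \to p$ over
$(f,g)$ that is \define{cartesian}: every cell into $p$ over a pair $(ff',gg')$
factors through it by a unique cell over $(f',g')$. A \define{cocartesian
equipment} has both properties.

Finally, a lax or pseudo double functor $\F$ between cocartesian double
categories is \define{cocartesian} when its underlying functors $\F_0$ and $\F_1$
preserve finite coproducts.

\end{document}
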